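\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\liouv}{\mathscr{L}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Symmetries and thermodynamic limit of a long-range spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The slow evolution near infinite temperature of a closed quantum Heisenberg-type lattice model is determined, for interactions that decay as $r^{-\alpha}$ in $d$ dimensions with $0\le\alpha<d/2$. It is proved, for arbitrary couplings and magnetic field, that solutions of the scaled Bogoliubov-Born-Green-Kirkwood-Yvon (BBGKY) hierarchy converge at all times in the thermodynamic limit. The limit is the unitary group of the unique white-noise preserving flow of a nonlocal Landau-Lifshitz equation. The range of $\alpha$ is optimal. For every position-dependent interaction in this class, all symmetries acting on the spin labels of the coefficients are classified. They split the coefficient space into $4$, $6$, or infinitely many invariant subspaces. For homogeneous states of the Curie-Weiss model, all invariant subspaces and the equilibrium state are found.
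\end{abstract}

\section{Introduction}
Relaxation in a lattice of $N$ spins is strongly affected by the range of the interactions. In the long-range Ising model the relaxation time diverges with $N$ \cite{Kastner}. If the couplings decay as $r^{-\alpha}$ and the energy is extensive, this time scales as $N^{1/2}$ for $\alpha<d/2$, and the threshold $d/2$ has been conjectured to be universal \cite{BK}. For non-commuting bounded couplings, $N^{1/2}$ is known to be a lower bound on the scrambling time \cite{YL}.

More is known when all pairs interact equally. For this Curie-Weiss model, Pa\v{s}kauskas and Kastner \cite{PK} found a scaling in which the BBGKY hierarchy of homogeneous states has a formal $N=\infty$ limit. Pa\v{s}kauskas \cite{P} represented the limiting equations by a graph and obtained $1$, $2$, $4$ or $O(N)$ invariant subspaces, depending on the couplings. He also conjectured that similar symmetries are present when the interactions depend on distance. The classical Curie-Weiss model is integrable at $N=\infty$ \cite{LM}. The quantum one has been related to classical motion of the collective spin by Qi, Scaffidi and Cao \cite{QSC}, and its eigenoperators at finite $N$ are described in \cite{DPL}. All these works rely on permutation invariance, which any dependence on distance destroys.

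In this article both the limit and the classification are established without permutation invariance, in the whole range $0\le\alpha<d/2$. The first task is to show that the limiting hierarchy determines an evolution. Its coefficients grow as $n^{3/2}$ with the order $n$, so neither a power series in time nor formal anti-Hermiticity settles this. It is shown that the quantum evolution converges to a classical spin flow with white noise as initial data (theorems~\ref{t:unique} and \ref{t:limit}). This regime differs from the Landau-Lifshitz limit of coherent states \cite{FKL}, in which the magnetization is a function and times are of order one.

The second task is to find the symmetries. Those which act on spin labels, a class that contains the symmetries of \cite{P}, are determined completely (theorems~\ref{t:group} and \ref{t:ising}). The result confirms the conjecture of \cite{P} for the four anisotropic subspaces. It also shows that the number of transverse labels, whose conservation produces the $O(N)$ family, is no longer conserved unless the couplings are of Ising type.

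The model is defined in section~\ref{s:model}, and its hierarchy is written on a Fock space in section~\ref{s:fock}. Section~\ref{s:ivp} solves the initial value problem and proves convergence. Section~\ref{s:sym} treats the invariant subspaces, and section~\ref{s:concl} concludes.

\section{Model and earlier results}\label{s:model}
\subsection{Long-range anisotropic quantum Heisenberg model}
Divide $X=[0,1]^d$ into $N=L^d$ equal cubic cells $\Delta_i$ and place a spin $1/2$ at the centre $r_i$ of each. Let $K(r,r')$ be real, symmetric and smooth for $r\ne r'$, with
\begin{equation}\label{e:K}
|\partial_r^\nu K(r,r')|\le C_\nu|r-r'|^{-\alpha-|\nu|},\qquad 0\le\alpha<d/2,
\end{equation}
for every multi-index $\nu$. The Hamiltonian is $H=H_0+H_1$, where
\begin{equation}
H_0=-\sum_i h\cdot\sigma_i,\qquad H_1=-\frac1N\sum_{i<j}K(r_i,r_j)\,\sigma_i\cdot J\sigma_j .
\end{equation}
Here $h\in\RR^3$, and $J$ is a real symmetric $3\times3$ matrix. The choice $K=|r-r'|^{-\alpha}$ gives the power-law model with extensive energy, and $K=1$ gives the Curie-Weiss model.

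\subsection{Scaled coefficients and effective couplings}
As in \cite{PK}, time is measured by $\tau=2t/(\hbar\sqrt N)$ and the field is removed by an interaction picture. The state is $\rho(\tau)=\mathcal W_N\rho\,\mathcal W_N^*$, with $\mathcal W_N=e^{itH_0/\hbar}e^{-itH/\hbar}$. In this picture $J$ is replaced by its rotation $\tilde J(\tau)$ about $h$ through the angle $\sqrt N|h|\tau$. The average over a period is $\oJ=J$ if $h=0$. Otherwise, with $\hat h=h/|h|$,
\begin{equation}\label{e:Jbar}
\oJ=J_\perp(1-\hat h\hat h^T)+J_\parallel\hat h\hat h^T,\qquad J_\parallel=\hat h\cdot J\hat h,\quad J_\perp=\tfrac12(\Tr J-J_\parallel).
\end{equation}
The scaled coefficients are
\begin{equation}\label{e:coef}
N^{n/2}\Tr\big(\rho(\tau)\,\sigma_{i_1}^{a_1}\cdots\sigma_{i_n}^{a_n}\big),\qquad a_k\in\{x,y,z\},
\end{equation}
for distinct sites $i_k$. The indices $a_k$ are called labels.

For $K=1$ and homogeneous states, a coefficient depends only on the numbers $m=(m^x,m^y,m^z)$ of labels of each kind. The subspaces of \cite{P} are spanned by sets of such $m$. For diagonal $\oJ$ with distinct entries they are distinguished by the parities of $m^x+m^y$ and $m^y+m^z$. For $\oJ=\mathrm{diag}(J_\perp,J_\perp,J_z)$, the number $m^x+m^y$ is conserved. The limit and the averaging were justified in \cite{PK,P} only in a special case, and they are not assumed here.

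\section{Coefficient hierarchy on Fock space}\label{s:fock}
\subsection{Representation by white noise}
Let $\xi$ be $\RR^3$-valued white noise on $X$, with law $\gamma$. Thus the $\xi(\phi)$, $\phi\in L^2(X;\RR^3)$, are centred Gaussian variables with covariance $\langle\phi,\phi'\rangle$. Put $\VV=\mathbb C^3$ and $\cF=L^2(\gamma)$. Every $f\in\cF$ has a Wiener chaos expansion \cite{Janson}
\begin{equation}\label{e:chaos}
f=\sum_{n\ge0}\frac1{n!}I_n(f_n),\qquad \|f\|^2=\sum_{n\ge0}\frac1{n!}\|f_n\|_{L^2}^2,
\end{equation}
with symmetric kernels $f_n:X^n\to\VV^{\otimes n}$. Let $\cS_n$ be the $n$-th chaos and $\cP_n=\bigoplus_{k\le n}\cS_k$. Elements of the algebra $\cP=\bigcup_n\cP_n$ are called polynomials. On each $\cP_n$, all $L^p$ norms with $p<\infty$ are equivalent.

Let $e_x,e_y,e_z$ be the standard basis. The variables $g_i^a=\sqrt N\xi(1_{\Delta_i}e_a)$ are independent standard Gaussians, so
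\begin{equation}
E_N(\sigma_{i_1}^{a_1}\cdots\sigma_{i_n}^{a_n})=g_{i_1}^{a_1}\cdots g_{i_n}^{a_n}\qquad(i_k\text{ distinct})
\end{equation}
defines an isometry into $\cF$ from the $N$-spin operators with inner product $2^{-N}\Tr A^*B$. The projection $\Pi_N=E_NE_N^*$ averages kernels over products of cells and sets them to zero where two arguments share a cell. It tends strongly to $1$.

The kernels of $f^N(\tau)=E_N(2^N\rho(\tau))$ are exactly the coefficients (\ref{e:coef}). The solution of the finite BBGKY hierarchy is therefore
\begin{equation}
f^N(\tau)=U_N(\tau)^*f^N(0),\qquad U_N(\tau)F=E_N\big(\mathcal W_N^*(E_N^*F)\mathcal W_N\big).
\end{equation}

\subsection{Generalized Liouville operator}
Let $\psi_a^*(r)$ and $\psi_a(r)$ be the creation and annihilation operators, so that $\xi=\psi+\psi^*$. Let $u:X\to\RR^3$ be bounded, and let $k$ be a real $3\times3$ matrix kernel for which $[k]=\operatorname{ess\,sup}_r\|k(r,\cdot)\|_{L^2}$ is finite. Summing over repeated labels, define on $\cP$
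\begin{align}
Y[u]&=\varepsilon_{acb}\int u_b(r)\psi_c^*(r)\psi_a(r)\,dr,\\
Z[k]&=\varepsilon_{acb}\iint k_{bb'}(r,r')\big\{\psi_{b'}^*(r')\psi_c^*(r)\psi_a(r)+\psi_c^*(r)\psi_a(r)\psi_{b'}(r')\big\}\,dr\,dr'.
\end{align}
The operator $Y[u]$ is the derivation with $Y[u]\xi(\phi)=\xi(u\times\phi)$. The first term of $Z[k]$ is the second quantization of a map from one particle to two, of norm at most $C[k]$. The second term is minus its adjoint. Hence, for $F\in\cP_n$,
\begin{equation}\label{e:bound}
\|Y[u]F\|\le n\|u\|_\infty\|F\|,\qquad \|Z[k]F\|\le C[k]\,n^{3/2}\|F\|.
\end{equation}
For scalar $u\in L^\infty$, $v\in L^2$ and a symmetric matrix $J$,
\begin{equation}\label{e:prod}
Z[u(r)v(r')J]=\sum_b\xi(vJe_b)\,Y[ue_b],
\end{equation}
because the commutator that arises on reordering is proportional to $\varepsilon_{acb}J_{bc}=0$. For $R:X\to SO(3)$, let $\Gamma(R)$ be the automorphism $\xi(\phi)\mapsto\xi(R\phi)$. Then
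\begin{equation}\label{e:cov}
\Gamma(R)Y[u]\Gamma(R)^{-1}=Y[Ru],\qquad \Gamma(R)Z[k]\Gamma(R)^{-1}=Z[R(r)k(r,r')R(r')^T].
\end{equation}

Let $K_N$ equal $K(r_i,r_j)$ on $\Delta_i\times\Delta_j$ for $i\ne j$, and zero for $i=j$. Write $\hat\xi(\phi)=E_N^*\xi(\phi)$. The following lemma is derived in the appendix. Its second part is a form of the quantum central limit theorem \cite{GVV}.

\begin{lemma}\label{l:finite}
(a) $\partial_\tau U_N=U_N\Pi_NZ[K_N\tilde J(\tau)]\Pi_N$, and $[K_N-K]\to0$.

(b) If $p$ is a non-commutative polynomial and the $\phi_k$ are bounded, then $E_N\,p(\hat\xi(\phi_1),\dots)\to p(\xi(\phi_1),\dots)$ in $\cF$.
\end{lemma}

The generalized Liouville operator is $\liouv=Z[K\oJ]$. It is the limit of $Z[K_N\oJ]$, so by (\ref{e:prod}) it is a derivation of $\cP$. It is the derivative along the vector field of the nonlocal Landau-Lifshitz equation
\begin{equation}\label{e:LL}
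\partial_\tau S(r)=S(r)\times\int_XK(r,r')\,\oJ S(r')\,dr'.
\end{equation}
For $K=1$ and constant kernels, $\partial_\tau f=-\liouv f$ is the hierarchy of \cite{P}, and (\ref{e:chaos}) gives its weights as $1/(m^x!\,m^y!\,m^z!)$.

\section{Initial value problem for the limiting hierarchy}\label{s:ivp}
\subsection{White-noise solutions}
Fix an orthonormal basis $(\phi_k)$ of $L^2(X;\RR^3)$ consisting of bounded functions, and identify the noise with the sequence $\xi_k=\xi(\phi_k)$. A function of finitely many $\xi_k$ is called cylindrical.

\begin{definition}
A white-noise solution of (\ref{e:LL}) on $[0,\tau_0]$ is a continuous process $S_\tau\in\RR^{\mathbb N}$ such that every $S_\tau$ has law $\gamma$ and
$\xi_k(S_\tau)=\xi_k(S_0)+\int_0^\tau(\liouv\xi_k)(S_s)\,ds$ for all $k$.
\end{definition}

The same identity holds for cylindrical polynomials by the chain rule, and for every $F\in\cP$ by density and (\ref{e:bound}). Thus $F(S_\tau)$ has a version that is smooth in $\tau$, with derivative $(\liouv F)(S_\tau)$. These versions are used throughout. Polynomials with random coefficients will always lie in a deterministic finite-dimensional space, and are evaluated by expansion in a fixed basis.

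Solutions of this type were considered for the Euler equation in \cite{AC}. The uniqueness theory of \cite{AF} does not apply to (\ref{e:LL}), because its vector field is not Cameron-Martin valued. Instead, the long-distance part of the interaction is regarded as an external field, and the remainder as a perturbation. Freezing a regular coefficient in this way is in the spirit of paracontrolled calculus \cite{GIP}. The resulting Lipschitz constant is large, but it is the same power of the resolution for every time derivative of the field. Taking many derivatives then makes it harmless.

\subsection{Decomposition into cubes}
Fix $0<\beta<\min(1,d/2-\alpha)$. Divide $X$ into $M=\delta^{-d}$ cubes $Q$ of side $\delta$ with centres $r_Q$, and put
\[
\eta=\delta^{\beta/2},\qquad n_0=\lfloor\eta^{-1/10}\rfloor=\lfloor M^{\beta/(20d)}\rfloor .
\]
The number $M$ is taken large. Constants $C$ may depend on $\tau_0$ and on the integer $m$ below, but not on $M$.

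Let $Q^*$ be the union of the cubes that touch $Q$, including $Q$. For $|\nu|\le d$ define
\[
u_{Q\nu}(r)=1_Q(r)\Big(\frac{r-r_Q}{\delta}\Big)^\nu,\qquad
v_{Q\nu}(r')=1_{X\setminus Q^*}(r')\frac{\delta^{|\nu|}}{\nu!}\partial_r^\nu K(r_Q,r').
\]
Let $K_{QQ'}$ be the restriction of $K-\sum_\nu u_{Q\nu}v_{Q\nu}$ to $Q\times Q'$. Then
\begin{equation}\label{e:pieces}
\|v_{Q0}\|\le C,\qquad \|v_{Q\nu}\|\le C\eta^2\ \ (\nu\ne0),\qquad
[K_{QQ'}]\le \frac{C\eta^2}{(1+|r_Q-r_{Q'}|/\delta)^{d+1}} .
\end{equation}
The first bound is immediate from (\ref{e:K}). The second follows from $|v_{Q\nu}|\le C\delta^\beta|r_Q-r'|^{-\alpha-\beta}$. For the third, if $Q'\subset Q^*$ then (\ref{e:K}) gives $[K_{QQ'}]\le C\delta^{d/2-\alpha}$. Otherwise Taylor's theorem gives $|K_{QQ'}|\le C\delta^{d+1}|r_Q-r_{Q'}|^{-\alpha-d-1}$, and integration over $Q'$ contributes a factor $\delta^{d/2}$.

Let $c_{Q\nu}$ be the vector with components $c_{Q\nu}^b=\xi(v_{Q\nu}\oJ e_b)\in\cS_1$. By (\ref{e:prod}),
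\begin{equation}\label{e:split}
\liouv=\sum_{Q,\nu,b}c^b_{Q\nu}\,Y[u_{Q\nu}e_b]+\sum_{Q,Q'}Z[K_{QQ'}\oJ].
\end{equation}
Let $\cC$ be the set of operators
\[
\eta\sum_{Q,\nu}Y[u_{Q\nu}p_{Q\nu}]+\sum_{Q,Q'}Z[K_{QQ'}B_{QQ'}],\qquad |p_{Q\nu}|\le2,\quad\|B_{QQ'}\|\le\|\oJ\|,
\]
with real vectors $p_{Q\nu}$ and real matrices $B_{QQ'}$. A \emph{block rotation} is a $\Gamma(R)$ with $R$ constant on each cube. By (\ref{e:cov}), conjugation by a block rotation preserves $\cC$.

Every element of $\cC$ is a combination, with bounded coefficients, of the \emph{elementary operators} $\eta Y[u_{Q\nu}e_b]$ and $Z[K_{QQ'}e_be_{b'}^T]$. Each elementary operator $A$ is attached to one or two cubes. In the factorization of $\cF$ over cubes it acts only on those factors, and it annihilates polynomials that do not depend on them. By (\ref{e:bound}) and (\ref{e:pieces}), there are weights $w_A$ with
\begin{equation}\label{e:weights}
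\|AF\|\le w_An^{3/2}\|F\|\quad(F\in\cP_n),\qquad \sum_{A\text{ attached to }Q}w_A\le C\eta .
\end{equation}

Fix $m\ge1$ and $P\in\cP_m$ with $\|P\|\le1$. Define functions of the noise by
\[
\Theta_j=\sup|V_1\cdots V_j\Gamma P|,\qquad \Lambda_j=\sup\big|[\cdots[[V_0,V_1],V_2],\dots,V_j]P\big|,
\]
where the suprema run over $V_i\in\cC$ and over block rotations $\Gamma$.

\begin{lemma}\label{l:sup}
For $j\le2n_0$, $\EE\Theta_j\le CM^m\eta^{j/2}$. For each fixed $j$, $\EE\Lambda_j\le C_jM\eta$.
\end{lemma}
\begin{proof}
Cut the kernels of $P$ into pieces according to the cubes and labels of their arguments, and relabel each piece in all possible ways. This gives at most $(m+1)(9M)^m$ fixed polynomials, each of norm at most one and depending on at most $m$ cubes. Every $\Gamma P$ is a combination of them with coefficients bounded by one.

After $i$ elementary operators have acted on a piece, the result has degree at most $m+i$ and depends on at most $m+i$ cubes. By (\ref{e:weights}), summing the norm over the next operator costs a factor $C\eta(m+i)^{5/2}$. Since $\EE|F|\le\|F\|$,
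\[
\EE\Theta_j\le CM^m\big(C\eta(m+j)^{5/2}\big)^j .
\]
For $j\le 2n_0$ the bracket is at most $C\eta^{3/4}\le\eta^{1/2}$.

For $\Lambda_j$, expand the $V_i$ but leave $P$ uncut. A nested commutator of elementary operators $A_0,\dots,A_j$ vanishes unless each $A_i$, $i\ge1$, shares a cube with an earlier one. By (\ref{e:weights}), the sum of $\prod_iw_{A_i}$ over such sequences is at most $C_jM\eta^{j+1}$. Each commutator has norm at most $2^j(m+j)^{3(j+1)/2}\prod_iw_{A_i}$ on $\cP_m$.
\end{proof}

\subsection{Uniqueness}
Let $S$ and $S'$ be white-noise solutions on one probability space, with $S_0=S_0'$. Put
\[
D(\tau)=\max_{s\le\tau}\max_{Q,\nu}|c_{Q\nu}(S_s')-c_{Q\nu}(S_s)| .
\]
Choose an integer $q$, independent of $M$, with $M^m\eta^{q/2}\le\eta$. Let $\tau_*$ be the first time at which $D=\eta^{q+2}$, or $\tau_0$ if there is none.

Let $\Omega_M$ be the event that $|c_{Q\nu}(S_\tau)|\le\eta$ for all $Q$, all $\nu\ne0$ and all $\tau\le\tau_0$. For real $c\in\cS_1$ and even $p$,
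\[
\EE\max_\tau c(S_\tau)^p\le\EE c^p+p\tau_0\,\EE|c^{p-1}\liouv c|\le C_p\|c\|^p .
\]
By (\ref{e:pieces}), the complement of $\Omega_M$ has probability at most $C_pM\eta^p$. This tends to zero if $p$ is large.

\begin{lemma}\label{l:compare}
For every $P\in\cP_m$ with $\|P\|\le1$ there is a process $\Xi_\tau\ge0$, with $\EE\Xi_\tau\le CM$ uniformly in $P$ and $\tau$, such that on $\Omega_M$
\begin{equation}\label{e:compare}
|P(S_\tau')-P(S_\tau)|\le\Xi_\tau\big(D(\tau)+e^{-n_0}\big),\qquad \tau\le\tau_* .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Gamma_\tau$ be the random block rotation that solves
\[
\dot\Gamma_\tau=-\sum_QY[1_Q\,c_{Q0}(S_\tau)]\,\Gamma_\tau,\qquad\Gamma_0=1 .
\]
Define linear functionals $\varphi_\tau(F)=(\Gamma_\tau F)(S_\tau)$ and $\varphi_\tau'(F)=(\Gamma_\tau F)(S_\tau')$. Writing compositions as products, (\ref{e:split}) gives $\dot\varphi=\varphi V$ and $\dot\varphi'=\varphi'(V+W)$, where
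\begin{align*}
V_\tau&=\Gamma_\tau^{-1}\Big(\sum_{Q,\nu\ne0}Y[u_{Q\nu}c_{Q\nu}(S_\tau)]+\sum_{Q,Q'}Z[K_{QQ'}\oJ]\Big)\Gamma_\tau,\\
W_\tau&=\Gamma_\tau^{-1}\sum_{Q,\nu}Y\big[u_{Q\nu}\big(c_{Q\nu}(S_\tau')-c_{Q\nu}(S_\tau)\big)\big]\Gamma_\tau .
\end{align*}
On $\Omega_M$ and for $\tau\le\tau_*$, both $V$ and $V'=V+W$ belong to $\cC$, and $W_\tau\in\eta^{-1}D(\tau)\,\cC$.

The first-order effect of $W$ is approximated by
\[
G_\tau=\sum_{j=0}^{q-1}G_\tau^j,\qquad G^0_\tau=\int_0^\tau W_s\,ds,\qquad G_\tau^{j+1}=\int_0^\tau[G_s^j,V_s]\,ds .
\]
Each $G_\tau^j$ is $\eta^{-1}D(\tau)$ times an integral, of total mass at most $\tau_0^{j+1}$, of nested commutators of $j+1$ elements of $\cC$. Moreover $\dot G=W+[G,V]-[G^{q-1},V]$. The error $\chi=\varphi'-\varphi-\varphi G$ therefore satisfies
\begin{equation}\label{e:chi}
\dot\chi=\chi V'+\zeta,\qquad \zeta=\varphi\big(GW+[G^{q-1},V]\big),\qquad\chi_0=0 .
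\end{equation}

Fix $\tau$ and put $F=\Gamma_\tau^{-1}P$. Then
\[
P(S_\tau')-P(S_\tau)=\varphi_\tau(G_\tau F)+\chi_\tau(F).
\]
The first term is $(\Gamma_\tau G_\tau\Gamma_\tau^{-1}P)(S_\tau)$. It is bounded by $D(\tau)$ times $C\eta^{-1}\sum_{j<q}\Lambda_j(S_\tau)$, and the latter has expectation at most $CM$.

For the second term, iterate (\ref{e:chi}) $n_0$ times:
\begin{align*}
\chi_\tau(F)={}&\sum_{j<n_0}\int_{0<s<s_1<\dots<s_j<\tau}\zeta_s(V'_{s_1}\cdots V'_{s_j}F)\\
&+\int_{0<s_1<\dots<s_{n_0}<\tau}\chi_{s_1}(V'_{s_1}\cdots V'_{s_{n_0}}F).
\end{align*}
The block rotation in $\varphi_s$ can be moved to the right through any product of elements of $\cC$. Since $\eta^{-2}D^2\le\eta^qD$, the sum over $j$ is at most $D(\tau)$ times
\[
C\sum_{j<n_0}\frac{\tau_0^j}{j!}\int_0^{\tau_0}\Big(\eta^q\sum_{i=2}^{q+1}\Theta_{j+i}+\eta^{-1}\Theta_{j+q+1}\Big)(S_s)\,ds .
\]
By lemma~\ref{l:sup} and the choice of $q$, this has expectation at most $C$. The last integral in the expansion is bounded by
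\[
\frac{C\tau_0^{n_0-1}}{(n_0-1)!}\int_0^{\tau_0}\Big(\Theta_{n_0}(S_s')+\sum_{i=0}^q\Theta_{n_0+i}(S_s)\Big)ds,
\]
whose expectation is at most $CM^m\eta^{n_0/2}\le Ce^{-n_0}$. Adding the three bounds gives (\ref{e:compare}).
\end{proof}

\begin{theorem}\label{t:unique}
Under assumption (\ref{e:K}), two white-noise solutions of (\ref{e:LL}) with the same initial value coincide almost surely.
\end{theorem}
\begin{proof}
Fix $m>2+60d/\beta$. Apply lemma~\ref{l:compare} to the $O(M)$ polynomials $\liouv^{m-1}c^b_{Q\nu}\in\cP_m$, whose norms are bounded by (\ref{e:bound}) and (\ref{e:pieces}). These are the derivatives of order $m-1$ of $c^b_{Q\nu}$ along a solution. All lower derivatives along $S$ and $S'$ agree at $\tau=0$. By Taylor's formula, $\tilde D=D+e^{-n_0}$ satisfies on $\Omega_M$
\[
\tilde D(\tau)\le e^{-n_0}+\int_0^\tau\frac{(\tau-s)^{m-2}}{(m-2)!}\,\bar\Xi_s\tilde D(s)\,ds,\qquad\tau\le\tau_*,
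\]
with a process $\bar\Xi\ge0$ such that $\EE\bar\Xi_s\le CM^2$.

With probability tending to one, $\Omega_M$ occurs and $\int_0^{\tau_0}\bar\Xi_s\,ds\le M^3$. Work on this event and put $\lambda=(2M^3)^{1/(m-2)}$. The inequality $s^k/k!\le\lambda^{-k}e^{\lambda s}$ gives
\[
\max_{\tau\le\tau_*}e^{-\lambda\tau}\tilde D(\tau)\le e^{-n_0}+\tfrac12\max_{\tau\le\tau_*}e^{-\lambda\tau}\tilde D(\tau).
\]
By the choice of $m$, $\lambda=o(n_0)$. Hence
\[
\tilde D(\tau_*)\le2e^{\lambda\tau_0-n_0}\le e^{-n_0/2}<\eta^{q+2},
\]
which forces $\tau_*=\tau_0$.

Finally apply (\ref{e:compare}) to $P=\xi_k$ at a fixed $\tau$. With probability tending to one, $|\xi_k(S_\tau')-\xi_k(S_\tau)|\le M^2e^{-n_0/2}$. Let $M\to\infty$ and use continuity of the paths.
\end{proof}

\subsection{Thermodynamic limit}
The superposition principle will be used in the following form \cite[theorem 7.1]{AT}. Let $\mu_\tau$ be a weakly continuous family of probability measures on $\RR^{\mathbb N}$, and let $b_k$ be Borel functions with $\int_0^{\tau_0}\!\int|b_k|\,d\mu_\tau d\tau<\infty$. Suppose that $\partial_\tau\int F\,d\mu_\tau=\int\sum_kb_k\partial_kF\,d\mu_\tau$ in distributions, for all bounded cylindrical $C^1$ functions $F$ with bounded gradient. Then the $\mu_\tau$ are the marginals of a continuous process whose paths are integral curves of $(b_k)$.

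\begin{theorem}\label{t:limit}
Assume (\ref{e:K}), and let $J$ and $h$ be arbitrary. Equation (\ref{e:LL}) has a unique white-noise solution $S_\tau=\Phi_\tau(S_0)$ for all $\tau\in\RR$. The operators $U(\tau)F=F\circ\Phi_\tau$ form a strongly continuous unitary group whose generator extends $\liouv$, and
\[
U_N(\tau)\to U(\tau)\quad\text{strongly, uniformly on bounded intervals of }\tau .
\]
If $f^N(0)\to f$ in $\cF$, then $f^N(\tau)\to U(-\tau)f$ in $\cF$.
\end{theorem}
\begin{proof}
The $U_N$ are contractions. For $F\in\cP$, lemma~\ref{l:finite}(a) and (\ref{e:bound}) show that $U_N(\tau)F$ is Lipschitz in $\tau$, uniformly in $N$. Every subsequence thus has a further subsequence along which $U_N(\tau)$ converges weakly to some $\cM_\tau$, locally uniformly in $\tau$.

The difference $\tilde J(s)-\oJ$ is a finite sum of terms $\theta(\sqrt Ns)J'$, with $J'$ constant and $\theta$ periodic of mean zero. The function $s\mapsto U_N(s)\Pi_NZ[K_NJ']\Pi_NF$ is bounded and Lipschitz, uniformly in $N$. After integration by parts, these terms contribute $O(N^{-1/2})$ to the integrated form of lemma~\ref{l:finite}(a). Consequently
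\begin{equation}\label{e:weak}
\cM_\tau F=F+\int_0^\tau\cM_s\liouv F\,ds,\qquad F\in\cP .
\end{equation}

Next, $\cM_\tau$ preserves positivity. Let $F_1,F_2$ be real cylindrical polynomials, and let $\hat F_1,\hat F_2$ be obtained by substituting $\hat\xi(\phi_k)$ for $\xi_k$ in any fixed order. By lemma~\ref{l:finite}(b),
\[
\langle F_1^2,\cM_\tau F_2^2\rangle=\lim2^{-N}\Tr\big(\hat F_1^*\hat F_1\,\mathcal W_N^*\hat F_2^*\hat F_2\,\mathcal W_N\big)\ge0 .
\]
Such squares are dense in the positive cone of $\cF$, because cylindrical polynomials are dense in $L^4(\gamma)$. Also $\cM_\tau1=\cM_\tau^*1=1$. Hence there is a probability measure $\mu_\tau$ on $\RR^{\mathbb N}\times\RR^{\mathbb N}$, with both marginals $\gamma$, such that $\int F_1\otimes F_2\,d\mu_\tau=\langle F_1,\cM_\tau F_2\rangle$ for real $F_1,F_2$.

On cylindrical polynomials, $\liouv=\sum_k(\liouv\xi_k)\partial_k$. With this expression, (\ref{e:weak}) extends to cylindrical imaginary exponentials, whose Taylor series converge in $L^4$ together with their gradients. Fourier inversion, followed by cutoff and mollification, gives the continuity equation for $\mu_\tau$. The velocity is zero in the first factor and $(\liouv\xi_k)_k$ in the second. As $\mu_0$ is carried by the diagonal, the superposition principle yields a white-noise solution on any $[0,\tau_0]$, with
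\[
(\cM_\tau F)(S_0)=\EE[F(S_\tau)\mid S_0].
\]

Couple two such solutions, possibly from different subsequences, so that they have the same $S_0$ and are conditionally independent given it. They coincide by theorem~\ref{t:unique}. As in the Yamada-Watanabe argument \cite{YW}, it follows that $S_\tau=\Phi_\tau(S_0)$, with $\Phi$ independent of the subsequence. Thus the whole sequence converges weakly to the isometry $U(\tau)$. Weak convergence of contractions to an isometry is strong, and equicontinuity makes it locally uniform. Negative times are treated in the same way, with $-\oJ$ in place of $\oJ$.

The limit depends on $(J,h)$ only through $\oJ$. It may therefore be computed with couplings $\oJ$ and zero field, in which case $U_N(\tau)U_N(s)=U_N(\tau+s)$. Hence $U$ is a unitary group, and (\ref{e:weak}) identifies its generator on $\cP$. The adjoints $U_N(\tau)^*$ converge weakly to the unitary $U(-\tau)$, and so also strongly.
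\end{proof}

The range of $\alpha$ cannot be enlarged. Take $K=|r-r'|^{-\alpha}$, $J=\mathrm{diag}(0,0,1)$ and $h=0$. The autocorrelation function of $N^{-1/2}\sum_i\sigma_i^x$ is, as in \cite{BK},
\[
\frac1N\sum_i\prod_{j\ne i}\cos\frac{\tau K(r_i,r_j)}{\sqrt N}.
\]
Keeping only the factors with $|r_i-r_j|>\delta$ bounds the upper limit of its modulus by $\exp(-\frac12\tau^2\inf_r\int_{|r-r'|>\delta}K^2dr')$. For $\alpha\ge d/2$ this tends to zero with $\delta$ whenever $\tau\ne0$, so there is no limit that is continuous in $\tau$.

\section{Symmetries and invariant subspaces}\label{s:sym}
The constants are trivially invariant, so consider $\cF_+=\bigoplus_{n\ge1}\cS_n$. Choose axes in which $\oJ=\mathrm{diag}(J_x,J_y,J_z)$. If $\oJ=0$ there is no evolution, and this case is excluded.

\subsection{Label symmetries}
\begin{definition}
A label operator is a bounded operator $A$ on $\cF_+$ of the form $(Af)_n=A_nf_n$, where $A_n$ is a constant matrix on $\VV^{\otimes n}$ that commutes with permutations of the factors. It is a label symmetry if it commutes with every $U(\tau)$. The range of an orthogonal projection that is a label symmetry is an invariant label subspace.
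\end{definition}

Projections onto sets of label numbers $m$, as used in \cite{P}, are label operators. The definition also allows arbitrary mixing of labels, so it does not depend on the axes.

Let $\ell^bw=e_b\times w$, and let $\ell_i^b$ act on the $i$-th tensor factor. Define
\begin{equation}
T_i:\VV^{\otimes n}\to\VV^{\otimes(n+1)},\qquad T_iw=\sum_bJ_b\,(\ell_i^bw)\otimes e_b .
\end{equation}
The part of $\liouv$ that raises the order is
\begin{equation}\label{e:raise}
(\liouv^+f)_{n+1}(r_1,\dots,r_{n+1})=\sum_{i\ne j}K(r_i,r_j)\,T_{ij}f_n(r_1,\dots,\hat r_j,\dots,r_{n+1}).
\end{equation}
Here $r_j$ is omitted, and $T_{ij}$ acts on the factor belonging to $r_i$ and puts the new factor in position $j$.

\begin{lemma}\label{l:label}
Let $K$ be non-constant. A label operator is a symmetry if and only if
\begin{equation}\label{e:inter}
A_{n+1}T_i=T_iA_n,\qquad A_nT_i^*=T_i^*A_{n+1},\qquad1\le i\le n .
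\end{equation}
\end{lemma}
\begin{proof}
If (\ref{e:inter}) holds, $A$ commutes with $\Pi_N$ and $Z[K_N\oJ]$. It then commutes with $U_N$ for couplings $\oJ$ and zero field, and with $U$ by theorem~\ref{t:limit}.

Conversely, a label symmetry preserves the order and commutes with $\liouv$, hence with $\liouv^+$. In (\ref{e:raise}), let $f_n$ be the symmetrization of a constant tensor on a product of disjoint small balls. Evaluate with $r_1,\dots,r_n$ in these balls and $r_{n+1}=r'$ outside them. Only $j=n+1$ contributes, so by continuity
\[
\sum_{i=1}^nK(r_i,r')(A_{n+1}T_i-T_iA_n)=0
\]
at all distinct points. Since $K$ is symmetric and non-constant, there is an $r'$ for which $K(\cdot,r')$ is non-constant. Varying $r_i$ alone isolates the $i$-th term. The second relation follows by applying the first to $A^*$.
\end{proof}

This is the step at which dependence on position matters. For $K=1$, only the sum $\sum_iT_i$ is constrained.

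\subsection{Couplings of rank two or three}
Define the compact group
\begin{equation}
\cG=\{R\in O(3):R\oJ R^T=(\det R)\oJ\}.
\end{equation}
Since $R(u\times w)=(\det R)\,Ru\times Rw$, it is the stabilizer in $O(3)$ of the tensor $T_1:\VV\to\VV\otimes\VV$. It acts on $\cS_n$ by $R^{\otimes n}$, which gives the isotypic decomposition
\begin{equation}\label{e:iso}
\cF_+=\bigoplus_\pi\VV_\pi\otimes\cF_\pi .
\end{equation}
Every irreducible representation $\VV_\pi$ occurs, because $\VV$ is faithful and self-dual and $\cS_n$ contains a copy of $\VV^{\otimes n}$.

A theorem of Schrijver \cite{S}, a form of Tannaka-Krein duality, will be needed. If $\cG\subset O(3)$ is the stabilizer of a real tensor $T$, then every $\cG$-invariant tensor is a linear combination of tensors built from $T$ and the Kronecker tensor by tensor products, permutations of indices and contractions.

\begin{theorem}\label{t:group}
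Let $K$ be non-constant and satisfy (\ref{e:K}), and let $\operatorname{rank}\oJ\ge2$. The label symmetries are exactly the operators $\bigoplus_\pi a_\pi\otimes1$ on (\ref{e:iso}) with $\sup_\pi\|a_\pi\|<\infty$. The minimal invariant label subspaces are the spaces $w\otimes\cF_\pi$ with $0\ne w\in\VV_\pi$.
\end{theorem}
\begin{proof}
An operator $\bigoplus a_\pi\otimes1$ acts on $\cS_n$ as a linear combination of the $R^{\otimes n}$. It commutes with all $\cG$-intertwiners, so it satisfies (\ref{e:inter}).

For the converse, let $\cT$ be the linear span of all compositions of permutations and of the maps $T_i,T_i^*$ between positive tensor powers of $\VV$. It is closed under adjoints and under tensoring with the identity. A label symmetry commutes with $\cT$ by lemma~\ref{l:label}. By Schur's lemma, it suffices to show that $\cT$ contains every $\cG$-intertwiner between positive tensor powers.

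On $\VV\otimes\VV$, $\cT$ contains
\[
O=-T_1^*T_2=\sum_bJ_b^2\,\ell^b\otimes\ell^b .
\]
Let $a,b,c$ be distinct. Then $O(e_a\otimes e_c)=-J_b^2\,e_c\otimes e_a$, which gives the eigenvalues $\pm J_b^2$. On the span of the $e_a\otimes e_a$, the matrix of $O$ has zero diagonal and $(a,c)$ entry $J_b^2$. This matrix is non-negative, and it is irreducible because $\operatorname{rank}\oJ\ge2$. Its Perron eigenvalue is simple and strictly exceeds every $J_b^2$. It is thus a simple eigenvalue of $O$, with a unit eigenvector $\omega=\sum_aw_ae_a\otimes e_a$, $w_a>0$. Hence $\omega\omega^*\in\cT$.

Applying this projection to the two new factors of $T_1T_1:\VV\to\VV^{\otimes3}$ gives
\[
B\otimes\omega\in\cT,\qquad B=\sum_bw_bJ_b^2(\ell^b)^2 .
\]
The matrix $B$ is negative definite. Composing with the adjoint shows that $B^2\in\cT$, so $B^{-1}\in\cT$ by functional calculus, and then $1\otimes\omega\in\cT$. Next, $(\omega^*\otimes1)(1\otimes\omega)=\mathrm{diag}(w_a)^2$ belongs to $\cT$, and so does $\mathrm{diag}(w_a)^{-1}$. It follows that
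\[
\iota=1\otimes\sum_ae_a\otimes e_a\in\cT .
\]

Thus Kronecker tensors can be inserted and contracted within $\cT$ whenever one further factor is present. By Schrijver's theorem, $1\otimes I\in\cT$ for every intertwiner $I:\VV^{\otimes n}\to\VV^{\otimes n'}$. If $n,n'\ge1$, a factor on which $I$ acts can serve as the further factor. Inserting a Kronecker pair, applying $1\otimes1\otimes I$ and contracting the pair then gives $3I\in\cT$.
\end{proof}

An element of $\cG$ with determinant $-1$ exists only if $\oJ$ and $-\oJ$ have the same spectrum. Counting irreducible representations with their dimensions gives all the cases:
\begin{center}
\begin{tabular}{lll}
\hline
Eigenvalues of $\oJ$ & $\cG$ & Minimal subspaces in a decomposition\\
\hline
distinct, not $(\kappa,-\kappa,0)$ & $\mathbb Z_2\times\mathbb Z_2$ & $4$\\
$(\kappa,-\kappa,0)$, $\kappa\ne0$ & dihedral, order $8$ & $6$\\
$J_x=J_y\ne0$, $J_z\ne J_x$ & $O(2)$ & one per non-zero charge, two neutral\\
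all equal & $SO(3)$ & $2j+1$ for each $j=0,1,\dots$\\
\hline
\end{tabular}
\end{center}

The four subspaces in the first line are the parity classes of \cite{P}. They persist for every $K$, and no finer label decomposition exists when $K$ is non-constant. They are also present when $\oJ$ has off-diagonal entries, so the counts $1$ and $2$ in \cite{P} reflect the choice of axes. The second line contains an additional symmetry, which exchanges $x$ and $y$. By (\ref{e:Jbar}), the first two lines cannot occur if $h\ne0$. In the third line, $m^x+m^y$ is no longer conserved, since functions of it are not of the form given in theorem~\ref{t:group}.

\subsection{Ising couplings}
Let $\oJ=\mathrm{diag}(0,0,J_z)$. Use the basis $e_\pm=(e_x\pm ie_y)/\sqrt2$, $e_z$, and let $m^\pm$ count the labels $\pm$. Let $\Gamma_0$ be the action of $\mathrm{diag}(1,-1,-1)$, which exchanges $e_+$ and $e_-$.

\begin{theorem}\label{t:ising}
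Let $K$ be non-constant and satisfy (\ref{e:K}), and let $J_z\ne0$. The label symmetries are exactly the operators that act as
\[
a(m^+,m^-)+\Gamma_0\,b(m^+,m^-)\quad\text{where }m^++m^-\ge1,
\]
and as $c(n)$ where $m^+=m^-=0$, with bounded functions $a,b,c$.
\end{theorem}
\begin{proof}
The maps $T_i$ and $T_i^*$ preserve $m^\pm$, commute with $\Gamma_0$, and annihilate $e_z^{\otimes n}$. The stated operators therefore satisfy (\ref{e:inter}).

Conversely, $A_n$ commutes with all $T_i^*T_j=-J_z^2\ell_i^z\ell_j^z$. Their joint eigenvalues determine a string of labels up to the global exchange of $+$ and $-$. So $A_n$ multiplies $e_z^{\otimes n}$ by a scalar, and acts on every other string as $a+\Gamma_0b$, with coefficients depending on the string. By permutation invariance, the coefficients depend only on $(m^+,m^-,m^z)$. If the $i$-th label is $\pm$, then $T_i$ appends a label $z$ with a non-zero factor. By (\ref{e:inter}), $a$ and $b$ do not depend on $m^z$.
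\end{proof}

\subsection{Homogeneous states of the Curie-Weiss model}
Now let $K=1$. The constant kernels form the space $\cF^{\rm hom}$ of square-integrable functions of the Gaussian vector $s=(\xi(e_a))_a$. By (\ref{e:prod}), $s$ evolves as the Euler top
\begin{equation}\label{e:euler}
\dot s=s\times\oJ s .
\end{equation}
The integrability of this limit is known \cite{LM}. Together with theorem~\ref{t:limit}, it determines all invariant subspaces of the hierarchy of \cite{P}, whether or not they are defined by labels. If $\oJ$ is a multiple of the identity, the evolution on $\cF^{\rm hom}$ is trivial.

\begin{theorem}\label{t:cw}
Let $K=1$, and let $\oJ$ not be a multiple of the identity. Let $\cF^0$ consist of the functions constant on orbits of (\ref{e:euler}). Then
\[
\cF^{\rm hom}\cong\cF^0\oplus L^2(\RR,d\omega;\ell^2),\qquad U(\tau)\cong1\oplus e^{i\omega\tau}.
\]
The closed subspaces invariant under the group are $\mathcal K^0\oplus\int^\oplus\mathcal K(\omega)\,d\omega$, where $\mathcal K^0\subset\cF^0$ is closed and $\mathcal K(\omega)\subset\ell^2$ is a measurable field of closed subspaces. As $\tau\to\infty$, every coefficient of $U(-\tau)f$ converges to that of the orbit average of $f$.
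\end{theorem}
\begin{proof}
Remove from the unit sphere the critical levels of $E=s\cdot\oJ s/|s|^2$, which form a null set. The rest is a finite union of annuli filled with periodic orbits, of frequency $\Omega(E)>0$. On the cone over an annulus there are coordinates $(|s|,E,\theta)$ in which $\dot\theta=|s|\Omega(E)$. The invariant Gaussian measure is $|s|^2e^{-|s|^2/2}\,d|s|\,\varrho(dE)\,d\theta$, where $\varrho$ has no atoms.

The zeroth Fourier modes in $\theta$ form $\cF^0$. On the mode $k\ne0$, $U(\tau)$ multiplies by $e^{i\omega\tau}$ with $\omega=k|s|\Omega(E)$. Replacing $|s|$ by $\omega$ at fixed $E$ identifies this mode with $L^2$ of a half-line, with values in $L^2(\varrho)$. Summing over $k$ and over the annuli gives the decomposition. The remaining statements follow from the spectral theorem and the Riemann-Lebesgue lemma.
\end{proof}

In particular, the only minimal invariant subspaces of $\cF^{\rm hom}$ are lines of stationary vectors. A connected graph of coefficients does not make the hierarchy irreducible.

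\subsection{Initial states and conserved quantities}
Theorem~\ref{t:limit} applies to states whose scaled coefficients converge in the norm (\ref{e:chaos}). An example is $\rho=\bigotimes_i\frac12(1+N^{-1/2}\phi(r_i)\cdot\sigma_i)$ with continuous $\phi$, for which $f_n=\phi^{\otimes n}$. The norm of the component of $f$ in each invariant subspace is conserved. By the mean ergodic theorem, the time average of $U(-\tau)f$ converges to the projection of $f$ onto the stationary vectors.

This projection depends on $f$. Indeed, for couplings $\oJ$ and zero field, $E_N(-H_1)$ is conserved and converges to the element $\mathcal E\in\cS_2$ with kernel $K\oJ$. Hence $\mathcal E\circ\Phi_\tau=\mathcal E$, and multiplication by any bounded function of $\mathcal E$ commutes with $U$. If $K\oJ\ne0$, the law of $\mathcal E$ has no atoms. The energy shells then give a continuum of invariant subspaces of $\cF$, in addition to the label subspaces.

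\section{Conclusions}\label{s:concl}
The scaled BBGKY hierarchy of the anisotropic quantum Heisenberg model has a unitary thermodynamic limit for every interaction satisfying (\ref{e:K}). The proof covers all couplings, fields and dimensions, and it justifies the averaging over the Larmor precession. For power laws, the condition $\alpha<d/2$ is optimal, in agreement with the threshold proposed in \cite{BK}.

For interactions that depend on position, the label symmetries are given by the representations of $\cG$, or by theorem~\ref{t:ising} in the Ising case. The four parity subspaces of the Curie-Weiss model survive. Conservation of the number of transverse labels survives only for Ising couplings.

The results concern states near infinite temperature. Macroscopically polarized states are not covered, and no rate of convergence in $N$ is obtained. For non-constant $K$, a description of all invariant subspaces beyond the label subspaces would require the ergodic decomposition of the flow $\Phi$, and this is left open.

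\appendix
\section{Derivation of lemma~\ref{l:finite}}
On single-spin operators define $\mathsf y^b=-\frac i2[\sigma^b,\cdot\,]$ and $\mathsf m^b=\frac12\{\sigma^b,\cdot\,\}$. They act by
\[
\mathsf y^b1=0,\quad \mathsf y^b\sigma^a=\varepsilon_{acb}\sigma^c,\qquad \mathsf m^b1=\sigma^b,\quad\mathsf m^b\sigma^a=\delta_{ab}.
\]
Under $E_N$, $\mathsf y_i^b$ becomes $Y[1_{\Delta_i}e_b]$ and $\mathsf m_i^b$ becomes $\Pi_Ng_i^b\Pi_N$. The latter holds because $\Pi_N(g_i^ag_i^b)=\delta_{ab}$.

For $i\ne j$, one has $-\frac i2[\sigma_i^b\sigma_j^{b'},\cdot\,]=\mathsf y_i^b\mathsf m_j^{b'}+\mathsf m_i^b\mathsf y_j^{b'}$. The Heisenberg generator in the time $\tau$ is therefore
\[
N^{-1/2}\sum_{i\ne j}K(r_i,r_j)\,\tilde J_{bb'}\,\mathsf m_j^{b'}\mathsf y_i^b .
\]
By (\ref{e:prod}), its image under $E_N$ is $\Pi_NZ[K_N\tilde J]\Pi_N$.

Both $|K|$ and $|K_N|$ are bounded by $C|r-r'|^{-\alpha}$. The region $|r-r'|<\delta$ thus contributes at most $C\delta^{d/2-\alpha}$ to $[K_N-K]$. Outside this region $K_N\to K$ uniformly. This proves (a).

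Left multiplication by $\sigma^b$ equals $\mathsf m^b+i\mathsf y^b$. Let $\phi^N$ be the cell average of $\phi$. Left multiplication by $\hat\xi(\phi)$ then becomes
\[
\Pi_N\big(\xi(\phi^N)+iN^{-1/2}Y[\phi^N]\big)\Pi_N .
\]
On each $\cP_n$ these operators are uniformly bounded, and by (\ref{e:bound}) they converge strongly to multiplication by $\xi(\phi)$. Applying products of them to the constant $1$ proves (b).

\end{document}
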